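# Choquard groundstates at the critical frequency: arbitrary potentials and sharp asymptotics for analytic wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Schaftingen and Xia described the semiclassical groundstates of the Choquard equation when the potential has finitely many zeros, with positive homogeneous leading terms at the flattest ones. We remove every hypothesis on the zeros. For an arbitrary well we determine the concentration scale, the order of the energy and, up to dilation, the exact class of limit problems. For every real-analytic well we obtain the leading constant and the limit profiles, including at the lower critical exponent. The limit potential need not be homogeneous, and for smooth wells of finite type the normalized energy need not converge.

## 1. Introduction and results

We study
$$-\varepsilon^2\Delta u+Vu=(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\mathbb R^N,\tag{$C_\varepsilon$}$$
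where $I_\alpha$ is the Riesz potential and $\inf V=0$. Throughout,
$$N\ge1,\qquad 0<\alpha<N,\qquad p_*:=\frac{N+\alpha}N\le p<\frac{N+\alpha}{(N-2)_+}.$$
We write $2^*=2N/(N-2)_+$, $p'=p/(p-1)$, and
$$q=\frac{2Np}{N+\alpha}\in[2,2^*),\qquad \sigma=\frac{N+\alpha}p-(N-2)\in(0,2].$$

### Previous results

The main theorem of Van Schaftingen and Xia [VSX] assumes that $p>p_*$, that $V\ge0$ is continuous, and that $\liminf_{|x|\to\infty}V>0$. It also requires a $\gamma>0$ such that at each zero $a$ one of the following holds, the second at least once:

- $V(a+y)/|y|^\gamma\to\infty$ as $y\to0$;
- $V(a+y)=W_a(y)+o(|y|^\gamma)$, with $W_a$ continuous, $\gamma$-homogeneous and positive off the origin.

The zeros are then finite in number. Along a sequence, the groundstates rescaled by $\varepsilon^{2/(\gamma+2)}$ about a zero converge in $H^1_{\rm loc}$ to a groundstate for the $W_a$ of least energy. The same paper treats the case where the zero set is the closure of a smooth bounded open set. These results follow the work of Byeon and Wang [BW] on the local equation, which also identifies profiles under structural hypotheses.

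Existence is known under weaker hypotheses and for critical nonlinearities; see Ding, Gao and Yang [DGY], the work of Yang and Ding described there, and [MVS2]. The concentration results in [MVS1, CT, Se] concern positive potentials. To my knowledge, [VSX] remains the most general description of limit profiles for $(C_\varepsilon)$ when $V$ has zeros. It does not cover $(|x|^2-1)^2$ or $x_1^2+x_2^4$ in the plane. For related linear problems see [HM, BP, Sh].

### Notation

A *capacitary measure* is a Borel measure $\mu$ with values in $[0,\infty]$ that vanishes on sets of zero $H^1$-capacity. Examples are potentials $U\,dx$ and Dirichlet conditions on closed sets. For quasi-continuous $v\in H^1(\mathbb R^N)$ put
$$Q_\mu(v)=\int|\nabla v|^2+\int v^2d\mu,\qquad D(v)=\int(I_\alpha*|v|^p)|v|^p,$$
$$\lambda(\mu)=\inf_{v\ne0}\frac{Q_\mu(v)}{\|v\|_2^2},\qquad S(\mu)=\inf_{v\ne0}\frac{Q_\mu(v)}{D(v)^{1/p}},\qquad E(\mu)=\frac{p-1}{2p}S(\mu)^{p'}.$$
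A *minimizer* for $\mu$ is a $w$ with $D(w)=1$ and $Q_\mu(w)=S(\mu)<\infty$. The *groundstates* for $\mu$ are the functions $S(\mu)^{1/(2p-2)}w$ with $w$ a minimizer. They are exactly the minimizers of the action on the Nehari manifold of
$$-\Delta v+\mu v=(I_\alpha*|v|^p)|v|^{p-2}v,$$
and their energy is $E(\mu)$.

Let $c_\varepsilon$ be the Nehari level of $(C_\varepsilon)$. For $x\in\mathbb R^N$ and $r>0$ set
$$V_\varepsilon^{x,r}(y)=\frac{r^2}{\varepsilon^2}V(x+ry),\qquad u_\varepsilon^{x,r}(y)=\Big(\frac{r^{2+\alpha}}{\varepsilon^2}\Big)^{\frac1{2p-2}}u_\varepsilon(x+ry).$$
Then $u_\varepsilon$ is a groundstate of $(C_\varepsilon)$ if and only if $u_\varepsilon^{x,r}$ is a groundstate for $V_\varepsilon^{x,r}$. A change of variables also gives
$$S\big(r^2U(x+r\,\cdot)\big)=r^\sigma S(U),\qquad c_\varepsilon=(\varepsilon^2r^{-\sigma})^{p'}E(V_\varepsilon^{x,r}).\tag1$$

We write $U_n\xrightarrow{\gamma}\mu$ when the following two conditions hold.

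- **(Γ1)** If $v_n\rightharpoonup v$ in $H^1$, then $Q_\mu(v)\le\liminf Q_{U_n}(v_n)$.
- **(Γ2)** If $v$ has compact support and $Q_\mu(v)<\infty$, there are $v_n\to v$ in $L^2$, supported in a fixed ball, with $Q_{U_n}(v_n)\to Q_\mu(v)$.

### Arbitrary potentials

Assume only
$$V\in L^1_{\rm loc},\qquad \operatorname{ess\,inf}V=0,\qquad |\{V<b\}|<\infty\ \text{ for some }b>0.\tag H$$
Let $e_\varepsilon$ be the bottom of the spectrum of $-\varepsilon^2\Delta+V$, and put $\rho_\varepsilon=\varepsilon/\sqrt{e_\varepsilon}$.

**Theorem A.** *Assume (H).*

1. *For small $\varepsilon$, $(C_\varepsilon)$ has a nonnegative groundstate. With $C$ depending only on $N,\alpha,p$,*
$$C^{-1}(\varepsilon^2\rho_\varepsilon^{-\sigma})^{p'}\le c_\varepsilon\le C(\varepsilon^2\rho_\varepsilon^{-\sigma})^{p'}.$$
2. *Let $p>p_*$, let $u_{\varepsilon_n}$ be groundstates with $\varepsilon_n\to0$, and write $\rho_n=\rho_{\varepsilon_n}$. Along a subsequence there are points $x_n$, a capacitary measure $\mu$ with $1\le\lambda(\mu)<\infty$, and a groundstate $v$ for $\mu$, such that*
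$$V_{\varepsilon_n}^{x_n,\rho_n}\xrightarrow{\gamma}\mu,\qquad \frac{c_{\varepsilon_n}}{(\varepsilon_n^2\rho_n^{-\sigma})^{p'}}\to E(\mu),\qquad u_{\varepsilon_n}^{x_n,\rho_n}\to v.$$
*The last convergence is weak in $H^1(\mathbb R^N)$ and strong in $L^t(\mathbb R^N)$ for $2\le t<2^*$.*

A dilation normalizes $\lambda(\mu)$ to $1$. The next theorem shows that the class of limit problems cannot be reduced, even for one smooth potential with one zero.

**Theorem B.** *There is a $V\in C^\infty(\mathbb R^N)$, with $V(0)=0$, $V>0$ elsewhere and $V=1$ near infinity, having the following properties.*

1. *Let $\mu$ be any capacitary measure with $\lambda(\mu)=1$ that has a groundstate. There are $\varepsilon_n\to0$ and $\rho_n\sim\rho_{\varepsilon_n}$ for which the convergences in Theorem A(2) hold with this $\mu$, with $x_n=0$, and with some groundstate $v$.*
2. *For $p=p_*$, the conclusion of Theorem A(2) fails for this $V$.*

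### Sharp asymptotics

Now let $V\ge0$ be continuous, with $\liminf_{|x|\to\infty}V>0$ and $Z=V^{-1}(0)\neq\emptyset$. Suppose that $V=g(|f|)$ on an open neighbourhood $O$ of $Z$, where:

- $f\in C^m(O)$, and the maximal order of vanishing of $f$ on $Z$ is $m<\infty$;
- $g$ is continuous and strictly increasing with $g(0)=0$, and for some $s\in(0,\infty]$ we have $g(t\tau)/g(\tau)\to t^s$ as $\tau\to0$, for every $t>1$.

The first condition holds automatically, for some $m$, if $f$ is real analytic, because $Z$ is compact. The choice $g(t)=t$ thus covers **every real-analytic well**, however singular $Z$ is. The choices $g(t)=t^s$ and $g(t)=e^{-1/t}$ give fractional and infinitely flat wells.

Define $r_\varepsilon$ by $r_\varepsilon^2g(r_\varepsilon^m)=\varepsilon^2$. Let $\mathcal P$ be the set of locally uniform limits of
$$r_n^{-m}f(x_n+r_n\,\cdot),\qquad r_n\to0,\quad x_n\to x_0\in Z.$$
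Its elements are polynomials of degree $m$ (see §4). The potential $|P|^\infty$ means $0$ on $\{|P|\le1\}$ and $+\infty$ elsewhere.

**Theorem C.** *Under these hypotheses, with $p=p_*$ allowed, the ratio $c_\varepsilon/(\varepsilon^2r_\varepsilon^{-\sigma})^{p'}$ is bounded as $\varepsilon\to0$, and*
$$\liminf_{\varepsilon\to0}\frac{c_\varepsilon}{(\varepsilon^2r_\varepsilon^{-\sigma})^{p'}}=E_*:=\min_{P\in\mathcal P}E(|P|^s)\in(0,\infty).$$
*Suppose in addition that either (i) $f$ is real analytic, or (ii) $f\ge0$ and $m=2$. Then the lower limit is a limit. Moreover, every sequence of groundstates with $\varepsilon_n\to0$ has a subsequence along which, with $r_n=r_{\varepsilon_n}$ and suitable $x_n\to x_0\in Z$,*
$$r_n^{-m}f(x_n+r_n\,\cdot)\to P,\qquad u_{\varepsilon_n}^{x_n,r_n}\to v\ \text{ strongly in }H^1(\mathbb R^N).$$
*Here $E(|P|^s)=E_*$ and $v$ is a groundstate for $|P|^s$. In case (ii), $E_*=\min_{x\in Z}E(H_x^s)$, where $H_x(y)=\frac12\nabla^2f(x)[y,y]$.*

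In particular, every analytic well satisfies
$$c_\varepsilon\sim E_*\,\varepsilon^{\frac2{m+2}\left(N+\frac{pm-\alpha}{p-1}\right)}.$$
Case (ii) covers every $C^2$ well whose Hessian is nonzero at each zero, of any rank. The proof also gives the following.

**Corollary.** *The main theorem of [VSX] holds with convergence in $H^1(\mathbb R^N)$, and it holds for $p=p_*$.*

The range of $p$ in Theorem C cannot be enlarged. If $1<p<p_*$ and $V$ is bounded, spreading a test function gives $S(V/\varepsilon^2)=0$. If $N\ge3$ and $p\ge\frac{N+\alpha}{N-2}$, concentrating test functions gives $S(V/\varepsilon^2)=S(0)$. The modulus of a minimizer would then be superharmonic and vanish where $V>0$, which is impossible.

Finally, both the non-homogeneous models and the analyticity hypothesis are needed.

**Theorem D.** *Let $N=2$, $g(t)=t$ and $f=V$.*

1. *The polynomial $V=(x_2^2-x_1^3)^2+x_1^8$ vanishes only at $0$, with leading form $y_2^4$. Nevertheless $E_*<E(y_2^4)$, and every limit potential in Theorem C is a translate of $(y_2^2-a)^2$ with $a>0$. The groundstates have width $\varepsilon^{1/3}$ and are centred at the much larger distance $\asymp\varepsilon^{2/9}$ from the zero.*
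2. *There is a $C^\infty$ well with a single zero, of order $4$, for which $c_\varepsilon/(\varepsilon^2r_\varepsilon^{-\sigma})^{p'}$ has no limit.*

The proofs use Lions' concentration-compactness method [Li] and the $\gamma$-convergence of Dal Maso and Mosco [DM]. This combination is familiar in spectral optimization [BBV]. The averaging in Lemma 1 goes back to Lieb [Lb], and the family $(y_2^2-a)^2$ appears in Montgomery's work on magnetic wells [Mo].

## 2. Compactness lemmas

In this section potentials are nonnegative and locally integrable. The Hardy–Littlewood–Sobolev (HLS) inequality states that $\int(I_\alpha*h_1)h_2\le C\|h_1\|_{q/p}\|h_2\|_{q/p}$. With the Gagliardo–Nirenberg inequality it gives
$$D(u)^{1/p}\le C\|u\|_q^2\le C\|\nabla u\|_2^{2-\sigma}\|u\|_2^\sigma,\tag2$$
and $D$ is continuous on $L^q$.

Fix smooth $\chi,\eta\ge0$ with $\chi^2+\eta^2=1$, $\chi=1$ on $B_1$ and $\operatorname{supp}\chi\subset B_2$. Put $\chi_R=\chi(\cdot/R)$ and $\eta_R=\eta(\cdot/R)$. Expanding the gradients gives
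$$Q_\mu(\chi_Ru)+Q_\mu(\eta_Ru)=Q_\mu(u)+O(R^{-2})\|u\|_2^2.\tag3$$
By (3) and Fatou's lemma, $Q_\mu(\chi_Ru)\to Q_\mu(u)$ as $R\to\infty$. So $S(\mu)$ and $\lambda(\mu)$ can be computed with compactly supported functions.

**Lemma 1.** *If $\lambda(U)>0$, then $C^{-1}\lambda(U)^{\sigma/2}\le S(U)\le C\lambda(U)^{\sigma/2}$, with $C=C(N,\alpha,p)$.*

*Proof.* By scaling we may take $\lambda(U)=1$. The lower bound follows from (2).

Choose $u\ne0$ with $Q_U(u)\le2\|u\|_2^2$, and fix $\zeta\in C_c^\infty(B_1)$ with $\|\zeta\|_2=1$. The functions $\varphi_z=\zeta(\cdot-z)u$ satisfy
$$\int Q_U(\varphi_z)\,dz=Q_U(u)+\|\nabla\zeta\|_2^2\|u\|_2^2,\qquad\int\|\varphi_z\|_2^2\,dz=\|u\|_2^2.$$
Hence some $\varphi=\varphi_z\neq0$ has $Q_U(\varphi)\le C\|\varphi\|_2^2$. Nash's inequality $\|\varphi\|_2^{2+4/N}\le C\|\nabla\varphi\|_2^2\|\varphi\|_1^{4/N}$ then yields $\|\varphi\|_2\le C\|\varphi\|_1$. Since $\varphi$ is supported in a unit ball, $\|\varphi\|_1\le C\|\varphi\|_p\le CD(\varphi)^{1/(2p)}$. Thus $S(U)\le C$. ∎

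Call a sequence $(U_n,w_n)$ *almost minimizing* if
$$\inf_n\lambda(U_n)>0,\qquad\sup_nS(U_n)<\infty,\qquad D(w_n)=1,\qquad Q_{U_n}(w_n)=S(U_n)+o(1).$$
Then $(w_n)$ is bounded in $H^1$, and $\inf_n S(U_n)>0$ by Lemma 1.

**Lemma 2.** *Let $(U_n,w_n)$ be almost minimizing, with $w_n\rightharpoonup w$ in $H^1$.*

1. *If $w\ne0$, then $w_n\to w$ in $L^t$ for $2\le t<2^*$. In particular $D(w)=1$.*
2. *If $w=0$ and $U_n\ge L>0$ outside a fixed set $F$ of finite measure, then $\liminf S(U_n)\ge S(L)=L^{\sigma/2}S(1)$.*

*Proof.* (1) By Rellich's theorem we can let $R_n\to\infty$ so slowly that the $L^2$ and $L^q$ norms of $w_n-w$ on $B_{2R_n}$ tend to $0$. Put $a_n=\chi_{R_n}w_n$ and $b_n=\eta_{R_n}w_n$. Then $a_n\to w$ in $L^2\cap L^q$.

The function $|w_n|^p-|a_n|^p-|b_n|^p$ is supported in $B_{2R_n}\setminus B_{R_n}$ and tends to $0$ in $L^{q/p}$. Also $|b_n|^p\rightharpoonup0$ in $L^{q/p}$. By HLS, $D(b_n)\to1-d$, where $d=D(w)\in(0,1]$. By (3),
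$$S(U_n)+o(1)=Q_{U_n}(a_n)+Q_{U_n}(b_n)\ge S(U_n)\big(d^{1/p}+(1-d)^{1/p}\big)+o(1).$$
Since $p>1$, this forces $d=1$. Then $Q_{U_n}(a_n)\ge S(U_n)-o(1)$, so $Q_{U_n}(b_n)\to0$ and $b_n\to0$ in $L^2$. Hence $w_n\to w$ in $L^2$, and interpolation gives the other exponents.

(2) By Hölder's and Sobolev's inequalities, $\int_{F\setminus B_R}w_n^2$ is small uniformly in $n$ when $R$ is large. Hence $\int_Fw_n^2\to0$, and $Q_{U_n}(w_n)\ge Q_L(w_n)-o(1)$. ∎

The following notion handles the endpoint $p=p_*$. Call $(U_n)$ *thin* if for each $M>0$ there is a $C_M$ such that, for all large $n$,
$$|\{U_n\le M\}\cap B(z,R)|\le C_MR^{N-1}\qquad\text{for all }z\in\mathbb R^N,\ R>0.$$
A thin sequence satisfies $\liminf\lambda(U_n)>0$. Indeed, $\{U_n>1\}$ occupies at least half of every cube $K$ of a suitable fixed size. Poincaré's inequality then gives $\int_Ku^2\le C\int_K(|\nabla u|^2+U_nu^2)$, and we sum over a tiling.

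**Lemma 3.** *Let $(U_n,w_n)$ be almost minimizing. Suppose that $p>p_*$ or that $(U_n)$ is thin. Then along a subsequence there are $z_n$ such that $w_n(\cdot+z_n)$ converges, weakly in $H^1$ and strongly in $L^t$ for $2\le t<2^*$, to some $w$ with $D(w)=1$.*

*Proof.* By Lemma 2(1), applied to translates, it suffices to exclude
$$\sup_z\int_{B(z,1)}w_n^2\to0.\tag4$$
If $p>p_*$, then $2<q<2^*$. By Lions' lemma [Li, Lemma I.1], a bounded sequence in $H^1$ satisfying (4) tends to $0$ in $L^q$. This contradicts $D(w_n)=1$.

Now let $p=p_*$. Then $q=2$, $1<p<2$ and $N-\alpha=N(2-p)$. Put $h_n=|w_n|^p\mathbf 1_{\{U_n\le M\}}$. Since $\int_{\{U_n>M\}}w_n^2\le C/M$, HLS gives
$$1\le CM^{-p/2}+\iint I_\alpha(x-y)h_n(x)h_n(y)\,dx\,dy.$$

Tile $\mathbb R^N$ by cubes $K$ of side $R$, and let $3K$ be the concentric triple of $K$. By HLS and (4), the region $|x-y|<R$ contributes at most
$$C\sum_K\|w_n\|_{L^2(3K)}^{2p}\le C\sup_K\|w_n\|_{L^2(3K)}^{2p-2}\to0.$$

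Next tile by cubes of side $\ell$. By Hölder's inequality and thinness, the region $\ell/2\le|x-y|<\ell$ contributes at most
$$C\ell^{\alpha-N}\sum_K\Big(\int_{3K}h_n\Big)^2\le C'_M\,\ell^{\alpha-N+(N-1)(2-p)}\sum_K\|w_n\|_{L^2(3K)}^{2p}\le C''_M\,\ell^{-(2-p)}.$$

Sum over $\ell=2R,4R,\dots$ and let $n\to\infty$. This gives $1\le CM^{-p/2}+C'''_MR^{-(2-p)}$. Letting $R\to\infty$ and then $M\to\infty$ yields a contradiction. ∎

**Lemma 4** (Dal Maso–Mosco). *Every sequence of potentials has a subsequence that $\gamma$-converges to a capacitary measure. Every capacitary measure is a $\gamma$-limit of nonnegative $C_c^\infty$ potentials.*

*Proof.* For $N\ge2$ these are the compactness and density theorems of [DM, §4]. Convergence there means that for each bounded open $\Omega$ the forms, restricted to $H^1_0(\Omega)$, $\Gamma$-converge in $L^2(\Omega)$. This gives (Γ2). With (3) it gives $Q_\mu(\chi_Rv)\le\liminf Q_{U_n}(v_n)+CR^{-2}$ whenever $v_n\rightharpoonup v$, and (Γ1) follows.

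For $N=1$, pass to a subsequence along which $\int_JU_n$ converges in $[0,\infty]$ for each rational open interval $J$. Let $F$ be the closed set of points $x$ such that this limit is infinite for every $J\ni x$. Off $F$, a further subsequence converges vaguely to a Radon measure $\mu$. Extend $\mu$ by giving infinite mass to each set meeting $F$.

Then (Γ1) follows from locally uniform convergence of $v_n$. For (Γ2), note that $v=0$ on $F$. The truncations $\operatorname{sgn}(v)(|v|-\delta)_+$ have compact support off $F$, and we let $\delta\to0$ slowly.

For density, let $F$ be the set of points all of whose neighbourhoods have infinite $\mu$-measure. Choose smooth potentials that converge vaguely to $\mu$ off $F$ and whose integrals diverge on each open interval meeting $F$. The same argument applies. ∎

By (Γ2) and (2),
$$U_n\xrightarrow{\gamma}\mu\quad\Longrightarrow\quad\limsup S(U_n)\le S(\mu),\qquad\limsup\lambda(U_n)\le\lambda(\mu).\tag5$$

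## 3. Proof of Theorem A

Let $F=\{V<b\}$ and fix $2<t<2^*$. The Hölder, Gagliardo–Nirenberg and Young inequalities give
$$\int_Fu^2\le|F|^{1-2/t}\|u\|_t^2\le\tfrac12\|u\|_2^2+C\|\nabla u\|_2^2.$$
Since $V\ge b$ off $F$, it follows that $e_\varepsilon>0$. Testing with a small bump at a Lebesgue point where $V<\delta$ gives $\limsup_{\varepsilon\to0} e_\varepsilon\le\delta$ for every $\delta>0$. Thus $e_\varepsilon\to0$.

We have $\lambda(V_\varepsilon^{x,\rho_\varepsilon})=1$, so the bounds on $c_\varepsilon$ follow from (1) and Lemma 1. For small $\varepsilon$,
$$S(V/\varepsilon^2)\le C(e_\varepsilon/\varepsilon^2)^{\sigma/2}<S(b/\varepsilon^2).$$
By Lemma 2(2), a weak limit $w$ of a minimizing sequence is nonzero. By Lemma 2(1) and lower semicontinuity it is a minimizer, and so is $|w|$. This proves part 1. If $V$ is locally bounded, the resulting groundstate is positive by the strong maximum principle.

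For part 2, put $U_n=V_{\varepsilon_n}^{x_n,\rho_n}$, and let $w_n$ be $u_{\varepsilon_n}^{x_n,\rho_n}$ normalized by $D(w_n)=1$. By Lemmas 1 and 3 we can choose a subsequence and the centres $x_n$ so that $w_n\to w$ in the stated sense, with $D(w)=1$. By Lemma 4 we may assume $U_n\xrightarrow{\gamma}\mu$. Then (Γ1) and (5) give
$$S(\mu)\le Q_\mu(w)\le\liminf S(U_n)\le\limsup S(U_n)\le S(\mu).\tag6$$
So $w$ is a minimizer for $\mu$ and $S(U_n)\to S(\mu)$. Also $\lambda(\mu)\ge1$ by (5), and $\lambda(\mu)<\infty$ because $Q_\mu(w)<\infty$. Multiplying $w_n$ by $S(U_n)^{1/(2p-2)}$ and using (1) completes the proof. ∎

## 4. Proof of Theorem C

For $r=r_\varepsilon$ the rescaled potential is
$$U_{x,r}=V(x+r\,\cdot)/g(r^m).$$
The number $\Phi(r)=S(U_{x,r})$ does not depend on $x$. By (1), we must compare $\Phi(r)$ with $S_*=\inf_{P\in\mathcal P}S(|P|^s)$.

Set
$$T_{x,r}(y)=\sum_{|\beta|\le m}r^{|\beta|-m}\frac{\partial^\beta f(x)}{\beta!}y^\beta.$$
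By Taylor's theorem, $r^{-m}f(x+r\,\cdot)-T_{x,r}\to0$ locally uniformly as $r\to0$, uniformly for $x$ near $Z$. So $\mathcal P$ is the set of limits of sequences $T_{x_n,r_n}$ with $r_n\to0$ and $x_n\to x_0\in Z$.

If such a sequence converges, all derivatives of $f$ of order less than $m$ vanish at $x_0$. The leading part of the limit is therefore the nonzero $m$-th Taylor form of $f$ at $x_0$.

**Step 1: $(U_{x_n,r_n})$ is thin whenever $r_n\to0$.** Cover $Z$ by finitely many balls in $O$, on each of which $|\partial_e^kf|\ge c>0$ for some unit vector $e$ and some $1\le k\le m$.

We use the one-dimensional sublevel estimate (see [CCW]): if $|\phi^{(k)}|\ge c$ on an interval, then $|\{|\phi|\le\tau\}|\le C_k(\tau/c)^{1/k}$. Apply it on lines parallel to $e$. For $\tau\le1$, the part of $\{|f|\le\tau\}$ in the chosen balls then meets any ball of radius $R$ in measure at most $C\tau^{1/m}R^{N-1}$.

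Given $M$, choose $\Lambda>1$ with $\Lambda^s>M$. Outside the chosen balls, $V$ is bounded below by a positive constant. So for small $r$, the inequality $U_{x,r}(y)\le M$ forces $x+ry$ to lie in those balls and to satisfy $|f(x+ry)|\le\Lambda r^m$. Hence
$$|\{U_{x,r}\le M\}\cap B(z,R)|\le Cr^{-N}\Lambda^{1/m}r\,(rR)^{N-1}=C_MR^{N-1}.$$

**Step 2: upper bound.** We claim that if $T_{x_n,r_n}\to P\in\mathcal P$, then
$$\limsup\Phi(tr_n)\le t^\sigma S(|P|^s)\qquad\text{for every }t>1.\tag7$$
Put $W_n=V(x_n+r_n\,\cdot)/g(t^mr_n^m)$. Since $U_{x_n,tr_n}=W_n(t\,\cdot)\le t^2W_n(t\,\cdot)$, (1) gives $\Phi(tr_n)\le t^\sigma S(W_n)$. Let $\varphi$ have compact support, with $Q_{|P|^s}(\varphi)<\infty$.

- If $s<\infty$, then $W_n\le U_{x_n,r_n}$, and $U_{x_n,r_n}\to|P|^s$ locally uniformly because $g$ is monotone.
- If $s=\infty$, then $\varphi=0$ a.e. outside $\{|P|\le1\}$. On bounded subsets of that set, $W_n\to0$ uniformly, because $t>1$.

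In both cases $\limsup Q_{W_n}(\varphi)\le Q_{|P|^s}(\varphi)$, which proves (7). Consequently $\liminf_{r\to0}\Phi(r)\le S_*$.

Call $P$ *persistent* if $T_{x(r),r}\to P$ as $r\to0$ for some family $x(r)\to x_0\in Z$ defined for all small $r$. For persistent $P$, (7) applies to every sequence $r_n\to0$. Letting $t\downarrow1$ gives
$$\limsup_{r\to0}\Phi(r)\le S(|P|^s).\tag8$$
The Taylor form at a zero of order $m$ is persistent. It vanishes at $0$, so the right side of (8) is finite for it. Thus $\Phi$ is bounded near $0$.

**Step 3: lower bound and profiles.** Let $r_n\to0$, and let $w_n$ be minimizers for $U_n=U_{x_n,r_n}$, which exist by Theorem A. By Steps 1 and 2 and Lemma 3, we can choose a subsequence and the centres $x_n$ so that $w_n\to w$ in $L^2$, a.e., and weakly in $H^1$, with $D(w)=1$. By Fatou's lemma, no subsequence of $(U_n)$ tends to $\infty$ a.e.

This forces $\operatorname{dist}(x_n,Z)\to0$. It also forces $T_n=T_{x_n,r_n}$ to be bounded in the space $\Pi_m$ of polynomials of degree at most $m$. Otherwise, along a subsequence, $\|T_n\|\to\infty$ and $T_n/\|T_n\|$ converges to a nonzero polynomial. Then $|T_n|\to\infty$ a.e., and since $s>0$, also $U_n\to\infty$ a.e.

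So, along a subsequence, $T_n\to P\in\mathcal P$ and $\liminf U_n\ge|P|^s$ pointwise. By Fatou's lemma,
$$S_*\le S(|P|^s)\le Q_{|P|^s}(w)\le\liminf\Phi(r_n).\tag9$$
Together with Step 2, this shows that $\liminf_{r\to0}\Phi(r)=S_*$ and that the infimum $S_*$ is attained. It is positive by Step 1 and Lemma 1.

If $\Phi(r_n)\to S_*$, equality holds throughout (9), so $w$ is a minimizer for $|P|^s$. The gradient term and the potential term are separately lower semicontinuous, so each converges. Hence $w_n\to w$ strongly in $H^1$. It remains to show that $\limsup_{r\to0}\Phi(r)\le S_*$ in cases (i) and (ii).

**Step 4: if $f$ is analytic, every $P\in\mathcal P$ is persistent.** The set
$$\Sigma=\Big\{\Big(x,r,\sum t_\beta y^\beta\Big):\ r>0,\ \ \beta!\,r^{m-|\beta|}t_\beta=\partial^\beta f(x)\ \text{ for all }|\beta|\le m\Big\}$$
is semianalytic in $O\times\mathbb R\times\Pi_m$. Its closure contains $(x_0,0,P)$ for some $x_0\in Z$.

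The curve selection lemma [Ło] says that each point in the closure of a semianalytic set is the endpoint of a continuous arc lying otherwise in the set. So there is an arc $(x(\tau),r(\tau),T(\tau))\in\Sigma$, $0<\tau\le1$, that tends to $(x_0,0,P)$ as $\tau\to0$.

The function $r(\tau)$ is continuous and positive, and tends to $0$. It therefore takes every small positive value $r$, at some parameter $\tau_r$, and necessarily $\tau_r\to0$ as $r\to0$. Thus $T_{x(\tau_r),r}\to P$. Now (8) settles case (i).

**Step 5: case (ii).** Each $P\in\mathcal P$ is a nonnegative quadratic polynomial with leading part $H_{x_0}$ for some $x_0\in Z$. Hence $P=H_{x_0}(\cdot-y_0)+c$ with $c\ge0$, and $S(P^s)\ge S(H_{x_0}^s)$. Every zero has order exactly $2$, so every $H_{x_0}$ is persistent. Again (8) concludes the proof. ∎

**Proof of the Corollary.** Take $r=\varepsilon^{2/(\gamma+2)}$ and $U_{x,r}=r^{-\gamma}V(x+r\,\cdot)$. Under the hypotheses of [VSX], $Z$ is finite and $V\ge c\min\{1,\operatorname{dist}(\cdot,Z)^\gamma\}$. For small $r$, the set $\{U_{x,r}\le M\}$ therefore lies in a fixed number of balls of bounded radius, which gives thinness.

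At a zero of the second type, $U_{a,r}\to W_a$ locally uniformly. Hence $\limsup S(U_{x,r})\le\min_aS(W_a)$.

In Step 3, Fatou's lemma now forces $\operatorname{dist}(x_n,Z)=O(r_n)$. Along a subsequence we may therefore recentre at a fixed zero $a$. The same lemma excludes zeros of the first type. The rest of Step 3 applies with $W_a$ in place of $|P|^s$. ∎

## 5. Proof of Theorem D

Here $m=4$ and $r_\varepsilon=\varepsilon^{1/3}$. Write $P_a=(y_2^2-a)^2$.

**Part 1.** Suppose that $r^{-4}V(x+r\,\cdot)$ converges along a sequence with $r\to0$. Then the polynomials
$$r^{-2}\big((x_2+ry_2)^2-(x_1+ry_1)^3\big)$$
are bounded on the unit ball, so their coefficients are bounded. Along a subsequence, $x_2/r\to d$ and $x_1^3/r^2\to a$.

In particular $x_1=O(r^{2/3})$. So the terms containing $y_1$ tend to $0$, and so does $r^{-4}(x_1+ry_1)^8$. Every pair $(a,d)$ can occur, and therefore
$$\mathcal P=\{((y_2+d)^2-a)^2:\ a,d\in\mathbb R\}.$$

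Suppose that $S(P_a)=S_*$ and that $P_a$ has a minimizer $w$. The quadratic function $a'\mapsto Q_{P_{a'}}(w)$ is at least $S_*$, with equality at $a'=a$. Differentiating gives
$$a=\frac{\int y_2^2w^2}{\int w^2}>0.\tag{10}$$
This applies to every limit potential in Theorem C. Along each convergent subsequence, the centres thus satisfy $x_1\sim a^{1/3}\varepsilon^{2/9}$ with $a>0$, and $x_2=O(\varepsilon^{1/3})$.

The potential $P_0=y_2^4$ also has a minimizer. Indeed, the constant sequence $(P_0)$ is thin, so by Lemma 3 a minimizing sequence converges after translations. The translations in $y_2$ are bounded by Fatou's lemma, and those in $y_1$ preserve $P_0$. So (10) excludes $S(P_0)=S_*$.

**Part 2.** By part 1, fix $a_*>0$ with $S(P_{a_*})<S(P_0)$. Put $r_k=\exp(-4^k)$, so that $r_{k+1}=r_k^4$. Let $J_k=[2^{-k},\frac32\,2^{-k}]$ for $k\ge1$. Choose smooth functions $\xi,\kappa$ on $\mathbb R$, both vanishing to infinite order at $0$, such that:

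- $\xi=0$ off $\bigcup J_k$, and $0\le\xi\le a_*r_k^2$ on $J_k$, with $\xi=a_*r_k^2$ on the middle third of $J_k$;
- $\kappa>0$ off $0$, $\kappa=r_k^5$ on $J_k$, and $\kappa=1$ near infinity.

Such functions exist because $r_k$ decays faster than every power of $2^{-k}$. The well
$$V(x)=(x_2^2-\xi(x_1))^2+\kappa(x_1)$$
vanishes only at $0$, to order $4$.

At scale $r_k$, about the midpoint of $J_k\times\{0\}$, the rescaled potentials converge to $P_{a_*}$. Hence $\liminf_{r\to0}\Phi(r)\le S(P_{a_*})$.

Now take the scale $r=r_k^2$. If $x_1\in J_1\cup\dots\cup J_k$, then $\kappa(x_1)\ge r_k^5$. Otherwise $\xi(x_1)\le a_*r_k^8$. Therefore
$$r^{-4}V(x)\ge\min\big\{r_k^{-3},\ (x_2^2/r^2-a_*r_k^4)_+^2\big\}\qquad\text{for all }x.$$
Every limit polynomial along these scales is thus bounded below by a translate of $P_0$. By (9), $\liminf_k\Phi(r_k^2)\ge S(P_0)>S(P_{a_*})$. So $\Phi$ has no limit. ∎

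## 6. Proof of Theorem B

**Construction of $V$.** Let $\mathcal A$ be the set of smooth positive functions that are constant outside some ball. Choose $(A_k)_{k\ge1}\subset\mathcal A$ such that every tail is dense in $\mathcal A$ for the uniform norm.

Choose $r_k\downarrow0$ with $(k+1)r_{k+1}<r_k/k$. Take a smooth radial partition of unity $(\theta_k)_{k\ge0}$ on $\mathbb R^N\setminus\{0\}$ such that $\theta_0=1$ near infinity and, for each $k\geq 1$:

- $\theta_j=0$ on $\{|x|\le kr_k\}$ when $j<k$;
- $\theta_j=0$ on $\{|x|\ge r_k/k\}$ when $j>k$.

With $A_0=1$ and $\tau_0=1$, define
$$V(x)=\sum_{k\ge0}\tau_k\theta_k(x)A_k(x/r_k),\qquad V(0)=0.$$
For $k\ge1$ we choose $\tau_k>0$ so small that the $k$-th term has $C^k$ norm at most $2^{-k}$, that $\tau_k\le1$, and that $\tau_k\sup A_k\le\tau_{k-1}\inf A_{k-1}$. Then $V$ is smooth, positive off $0$, and equal to $1$ near infinity.

For $\varepsilon=r_k\sqrt{\tau_k}$, put $U_k=V_\varepsilon^{0,r_k}=V(r_k\,\cdot)/\tau_k$. By construction,
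$$U_k\ge A_k\ \text{ on }\{|y|\ge1/k\},\qquad U_k\le A_k\ \text{ on }B_k.$$
By the Hölder and Sobolev inequalities, $\int_{B_{1/k}}u^2\le o(1)\|u\|_{H^1}^2$ uniformly in $u$. Consequently, for every $A\in\mathcal A$ and $\delta\in(0,1)$ there are arbitrarily large $k$ with
$$Q_{U_k}\ge(1-\delta)Q_A\ \text{ on }H^1(\mathbb R^N),\qquad Q_{U_k}\le(1+\delta)Q_A\ \text{ on }H^1_0(B_k).\tag{11}$$

**Part 1, Step 1: approximating $\mu$ without lowering $S$ or $\lambda$.** Let $w$ be a minimizer for $\mu$. By Lemma 4, take nonnegative $G_j\in C_c^\infty$ with $G_j\xrightarrow\gamma\mu$. Fix $L\ge1$ with $S(L)\ge S(\mu)$. Let $L_n$ be smooth, with $0\le L_n\le L$, $L_n=0$ on $B_n$, and $L_n=L$ off $B_{n+1}$. We claim that for fixed $n$,
$$\liminf_jS(G_j+L_n)\ge S(\mu),\qquad\liminf_j\lambda(G_j+L_n)\ge1.$$

Suppose that $S(G_j+L_n)$ had a subsequential limit below $S(\mu)$. Since $\lambda(L_n)>0$, Lemma 2 applies. It shows that almost minimizers converge along a subsequence to some $u$ with $D(u)=1$. Then (Γ1) gives $Q_\mu(u)<S(\mu)$, which is absurd.

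For the second inequality, let $\|u_j\|_2=1$ and $u_j\rightharpoonup u$ in $H^1$. Since $L-L_n$ has compact support,
$$\liminf_j Q_{G_j+L_n}(u_j)\ge Q_\mu(u)+L-\int(L-L_n)u^2\ge\|u\|_2^2+L(1-\|u\|_2^2)\ge1.$$

Now let $j(n)\to\infty$ sufficiently fast, and put $W_n=G_{j(n)}+L_n+1/n\in\mathcal A$. On each fixed ball $L_n$ eventually vanishes, so $W_n\xrightarrow\gamma\mu$. By the claim and (5), $S(W_n)\to S(\mu)$ and $\lambda(W_n)\to1$.

Apply (Γ2) to the functions $\chi_Rw$ and diagonalize. This gives compactly supported $\varphi_n\to w$ in $L^2$ and positive numbers $\delta_n\to0$ with
$$D(\varphi_n)=1,\qquad Q_{W_n}(\varphi_n)\le S(W_n)+\delta_n^2.$$

**Part 1, Step 2: preventing escape to infinity.** By (2) there is a $c_0>0$ such that $\|u\|_2^2\ge c_0$ whenever $D(u)=1$ and $\|\nabla u\|_2^2\le S(\mu)+1$. Fix $R$ so large that $h=1-\chi_R$ satisfies $\int hw^2<c_0$.

Apply (11) with $A=W_n+\delta_nh$ and $\delta=\delta_n^2$, choosing $k=k(n)\to\infty$ with $\operatorname{supp}\varphi_n\subset B_{k(n)}$. Then $U_{k(n)}\xrightarrow\gamma\mu$ and $\lambda(U_{k(n)})\to1$. With $\rho_n=r_{k(n)}$ and $\varepsilon_n=\rho_n\sqrt{\tau_{k(n)}}$, the second limit says that $\rho_n\sim\rho_{\varepsilon_n}$.

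Any minimizers $w_n$ for $U_{k(n)}$ satisfy
$$(1-\delta_n^2)\Big(S(W_n)+\delta_n\!\int hw_n^2\Big)\le S(U_{k(n)})\le(1+\delta_n^2)\Big(S(W_n)+\delta_n^2+\delta_n\!\int h\varphi_n^2\Big).$$
Subtracting $S(W_n)$ and dividing by $\delta_n$ gives $\limsup\int hw_n^2\le\int hw^2<c_0$. Since $\|w_n\|_2^2\ge c_0$ for large $n$, we get $\liminf\int\chi_Rw_n^2>0$. So every weak limit of $(w_n)$ is nonzero. Lemma 2(1) and (6) give the required convergences along a subsequence.

**Part 2.** Let $p=p_*$. Apply (11) with $A=1$ and $\delta\to0$. Along the resulting sequence, $\lambda(U_k)\to1$ and $S(U_k)\to S(1)$.

Suppose that the conclusion of Theorem A(2) held. Since $\rho_\varepsilon/r_k\to1$, some translates of minimizers for $U_k$ would converge along a subsequence, strongly in $L^2$ and weakly in $H^1$, to a function $w$ with $D(w)=1$. By (11) and the translation invariance of $Q_1$, we would have $Q_1(w)\le S(1)$.

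For $p=p_*$, however, the dilation $w\mapsto t^{N/2}w(t\,\cdot)$ preserves both $D$ and the $L^2$ norm, and for $t<1$ it strictly lowers $\|\nabla w\|_2$. This contradicts the definition of $S(1)$. ∎
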